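\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\mathsf{supp}}
\allowdisplaybreaks

\begin{document}

\title{The Multinomial Channel and Its Submodels: On Optimal Inputs and the $3/4$ Law in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study channels whose output consists of $n$ independent samples from a $d$-dimensional model. The class includes the multinomial channel, its algebraic submodels, and vector Gaussian channels with bounded inputs. The conjectured $3/4$ law states that the capacity $C(n)$ and the number $K(n)$ of mass points of the optimal input satisfy $C(n)\sim\frac34\log K(n)$ in every dimension. This corresponds to a support of order $n^{2d/3}$.

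We first prove that the law is a universal inequality. Near every point at which the model is an analytic manifold, every capacity-achieving input is asymptotically proportional to Jeffreys' prior on all scales larger than $n^{-2/3}$. Consequently, $K(n)=\Omega(n^{2d/3})$. This order is attained in every dimension.

We then show that the law fails as a universal identity. For every smooth algebraic model without boundary on a finite alphabet, we determine the exact order $K(n)=\Theta(n^d)$, so that $C(n)\sim\frac12\log K(n)$. The main tool is an analytic prior that satisfies the optimality conditions up to an error $e^{-cn}$.

Finally, for every algebraic model, we show that all capacity-achieving inputs have finite support, and that $\Theta((n\log(1/\varepsilon))^{d/2})$ mass points are necessary and sufficient to come within $\varepsilon$ of capacity, from polynomially small $\varepsilon$ down to $\varepsilon=e^{-n^{1/3}}$. At that accuracy the $3/4$ law holds with equality.
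\end{abstract}

\section{Introduction}

The input of the multinomial channel is a point $x=(x_0,\ldots,x_k)$ of the probability simplex $\Delta_k$. Its output is the histogram $(n_0,\ldots,n_k)$ of $n$ independent letters drawn from $x$, which has probability
\begin{equation}
\binom{n}{n_0,\ldots,n_k}\,x_0^{n_0}\cdots x_k^{n_k}.
\end{equation}
The case $k=1$ is the binomial channel. Restricting the input to a compact set $\cX\subseteq\Delta_k$ gives an arbitrary memoryless model on a finite alphabet, with capacity
\begin{equation}
C(n)=\max_{P_X:\,X\in\cX}I(X;Y).
\end{equation}
Let $K_\varepsilon(n)$ be the smallest support size of an input with $I(X;Y)\ge C(n)-\varepsilon$. Thus, $K(n)=K_0(n)$ is the smallest support size of a capacity-achieving input distribution (CAID) $P_{X^\star}$.

Mattingly \emph{et al.}~\cite{Mattingly} and Abbott and Machta~\cite{AM} proposed the scaling law
\begin{equation}\label{eq:law}
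C(n)\sim\tfrac34\log K(n),
\end{equation}
and it is conjectured in~\cite{AM} to be generic in every dimension $d$. Since $C(n)\sim\frac d2\log n$, the law predicts $K(n)=n^{2d/3+o(1)}$. The goal of this paper is to determine in what sense~\eqref{eq:law} is universal. We show that the predicted order is always a lower bound, that it is always the correct order once a loss of $e^{-n^{1/3}}$ nats is tolerated, and that the exact optimizer can be polynomially larger.

\subsection{Outline and Contributions}

Sec.~\ref{sec:lit} discusses earlier work. Sec.~\ref{sec:prelim} places the problem in the setting of curved exponential families. Its main result, Proposition~\ref{prop:ref}, provides an analytic reference input that satisfies the Karush-Kuhn-Tucker (KKT) conditions with equality up to an error $e^{-cn}$.

Sec.~\ref{sec:approx} concerns mixtures. We prove a Markov-type inequality for polynomials of a sum of independent vectors. We use it to show that an input whose output is within $e^{-N}$ of the reference output agrees with Jeffreys' prior down to the scale $(nN)^{-1/2}$.

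Sec.~\ref{sec:main} contains the main results.
\begin{itemize}
\item If $\cX\subseteq\Delta_k$ is semialgebraic of dimension $d$, then every CAID has finite support, and $K(n)=O(n^d)$ (Theorem~\ref{thm:finite}).
\item Wherever $\cX$ is a $d$-dimensional analytic manifold, every CAID agrees with Jeffreys' prior down to the scale $n^{-2/3}$. Hence $K(n)=\Omega(n^{2d/3})$ (Theorem~\ref{thm:main}). For the multinomial channel this gives $\Omega(n^{2k/3})$.
\item If $\cX$ is an analytic manifold without boundary, the agreement extends to the scale $1/n$. For algebraic models of this kind, $K(n)=\Theta(n^d)$, which contradicts~\eqref{eq:law} (Theorem~\ref{thm:closed}).
\item For every algebraic model, $K_\varepsilon(n)=\Theta((n\log(1/\varepsilon))^{d/2})$ in a range that includes $\varepsilon=e^{-n^{1/3}}$ (Theorem~\ref{thm:eps}).
\end{itemize}
We do not prove an upper bound of order $n^{2k/3}$ for the \emph{exact} optimizer of the multinomial channel. Sec.~\ref{sec:conc} returns to this question.

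\subsection{Notation}

Logarithms are natural, and $D(\cdot\|\cdot)$ is relative entropy. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$. The product $u\cdot v$ is bilinear, also for complex vectors. The letters $c$ and $\kappa$ denote small and large positive constants, which may change from line to line. They depend on the model, but not on $n$ or on the input distribution. Asymptotic estimates are asserted for all sufficiently large $n$.

\section{Literature Review}\label{sec:lit}

\subsection{The Scaling Law}

The law~\eqref{eq:law} was observed numerically in~\cite{Mattingly}. In~\cite{AM} it is derived heuristically for an interval with Gaussian noise, extended to cubes by taking products, and tested numerically on a reparametrized trinomial channel. A scaling law for the multinomial channel was also observed in~\cite{KYW}, in connection with DNA storage. For the binomial channel,~\eqref{eq:law} corresponds to $n^{2/3}$ mass points, rather than the $n^{3/4}$ quoted in~\cite{Favano}.

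\subsection{Support Size: Scalar Channels}

Discreteness of the CAID for the amplitude-constrained Gaussian channel is due to Smith~\cite{Smith}. For amplitude $A$, Firdaus, Barletta, and Dytso~\cite{FBD} recently proved a lower bound of order $A^{4/3}$ on the support size. Fan \emph{et al.}~\cite{Fan} and Li~\cite{Li} obtained the exact asymptotics, and the Poisson channel is treated in~\cite{FanP}.

Our starting point is the work of Favano \emph{et al.}~\cite{Favano}. They bound the support size for the binomial channel between $\Omega(\sqrt{n\log\log n})$ and $2+\lfloor n/2\rfloor$, and they propose the multinomial channel as an open direction.

\subsection{Support Size: Vector Inputs}

For vector inputs the optimal support can be infinite. For the Gaussian channel on a disk it is a union of circles~\cite{SBD}. For finite output alphabets, convexity shows that some CAID is finitely supported~\cite{Wits,KYW}. To our knowledge, the bounds available for the multinomial channel with $k\ge2$ were of orders $e^{C(n)}=\Theta(n^{k/2})$ and $n^k$. Jeffreys' prior is known to be asymptotically optimal~\cite{CB,XB} and to be the weak limit of the CAIDs~\cite{Scholl}. These statements concern sets of fixed size.

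\subsection{Related Techniques}

The strategy of comparing the optimal output with a reference output, and then applying approximation theory, is taken from~\cite{Favano}. For the scalar Gaussian channel,~\cite{FBD} and~\cite[Lemma~3.1]{Fan} integrate the KKT conditions against a Gaussian weight, bound a commutator, and conclude with band-limited test functions. We follow this plan for Theorem~\ref{thm:main}. In those works the reference input is Lebesgue measure and the channel is a convolution, and~\cite{FanP} uses an explicit reference for the Poisson channel. Neither feature is available for a general model. Proposition~\ref{prop:ref} and Lemmas~\ref{lem:markov} and~\ref{lem:shift} take their place. The proof of Proposition~\ref{prop:ref} borrows the Kuranishi change of variables and the inversion of analytic symbols from microlocal analysis~\cite{BK,Sj}.

The quantity $K_\varepsilon$ was studied for the scalar Gaussian channel in~\cite{BD}. Our upper bound on it uses local moment matching, as in~\cite{MWY}.

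\section{Preliminaries}\label{sec:prelim}

\subsection{Channel Model}

Let $\omega$ be a probability measure on $\R^k$ that is not carried by an affine hyperplane, and let
\begin{equation}
\Lambda(t)=\log\int e^{t\cdot z}\omega(\rmd z),\qquad W_t(\rmd z)=e^{t\cdot z-\Lambda(t)}\omega(\rmd z).
\end{equation}
The input selects the common law of independent samples $Z_1,\ldots,Z_n$. The output is the sufficient statistic $Y=\frac1n\sum_iZ_i$. Throughout, the input set $\cX$ is of one of two types.
\begin{itemize}
\item[(E)] $\cX$ is a compact set of parameters $t$ in the interior of $\{\Lambda<\infty\}$.
\item[(M)] $\cX$ is a compact subset of $\Delta_k$. The letters are identified with $0$ and the unit vectors of $\R^k$, so that the inputs with positive entries are the $W_t$.
\end{itemize}
Type (E) includes the vector Gaussian channel with any compact input constraint and noise variance $1/n$.

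A point of $\cX$ is \emph{regular of dimension} $d\ge1$ if it is of the form $W_t$ and, near it, $\cX$ is a $d$-dimensional real-analytic submanifold without boundary. The model is \emph{closed} if all its points are regular of the same dimension. An \emph{algebraic model} is the closure of a semialgebraic subset of the open simplex of dimension $d\ge1$. By stratification, it has regular points of dimension $d$. Examples are $\Delta_k$ itself, independence models, and finite mixture models.

Balls in $\cX$ and the volume $\mathrm{Vol}$ refer to the Fisher metric of one sample. We normalize Jeffreys' measure as
\begin{equation}
J_n=\Big(\frac{n}{2\pi e}\Big)^{d/2}\mathrm{Vol}.
\end{equation}
We will often use that $e^{C(n)}\le n^\kappa$. For type (M) this follows by counting outputs. For type (E) it follows by covering $\cX$ with $O(n^{k/2})$ balls of radius $n^{-1/2}$.

\subsection{Karush-Kuhn-Tucker Conditions}

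Let $p_x$ be the density of $Y$ given $X=x$ with respect to a fixed dominating measure, and let $\|\cdot\|_1$ be the corresponding $L^1$ norm. For a finite measure $\nu$ on $\cX$, define
\begin{equation}
p_\nu=\int p_x\,\nu(\rmd x),\qquad G_\nu(x)=\E_x\log\frac{p_\nu(Y)}{p_x(Y)}.
\end{equation}
The following facts are standard~\cite{Kemp,PW}.

\begin{lemma}\label{lem:kkt}
A CAID exists, and the optimal output $P_{Y^\star}$ is unique. For every CAID, the measure $\mu^\star=e^{C(n)}P_{X^\star}$ satisfies $G_{\mu^\star}\ge0$ on $\cX$, with equality $\mu^\star$-almost everywhere. Every input satisfies $D(P_Y\|P_{Y^\star})\le C(n)-I(X;Y)$.
\end{lemma}

\subsection{Local Coordinates}\label{sec:local}

Fix a regular point. After tilting $\omega$ and making an affine change of $z$, the point is $t=0$, and $\omega$ has mean zero and identity covariance. After a rotation, $\cX$ is locally the graph
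\[
t(\theta)=(\theta,f(\theta)),\qquad \theta\in\R^d,\quad |\theta|<\rho_0,
\]
where $f$ is analytic and $f(\theta)=O(|\theta|^2)$. We call this part of $\cX$ the \emph{chart}, and we write $\bar y(\theta)=\E_\theta Y$. Taking the law of $Y$ at $t=0$ as the dominating measure gives
\[
p_\theta(y)=e^{n\ell(\theta,y)},\qquad \ell(\theta,y)=t(\theta)\cdot y-\Lambda(t(\theta)).
\]

We choose small radii $1>\rho_0>\rho_1>\rho_2$, in this order, with $|\bar y(\theta)|\le\rho_1/2$ for $|\theta|\le\rho_2$. For $|y|\le\rho_1$, the Hessian of $\ell(\cdot,y)$ is close to minus the identity. Its maximizer $\hat\theta(y)$ and its maximum $\hat\ell(y)$ extend holomorphically in $y$, and $\nabla\hat\ell=t(\hat\theta)$. For real $|y|\le\rho_1$ and $\theta$ in the chart, strong concavity gives
\begin{equation}\label{eq:quad}
c|\theta-\hat\theta(y)|^2\le\hat\ell(y)-\ell(\theta,y)\le\kappa|\theta-\hat\theta(y)|^2,\qquad |\theta-\hat\theta(y)|\le\kappa|y-\bar y(\theta)|.
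\end{equation}
Inputs $x$ outside the chart satisfy
\begin{equation}\label{eq:far}
p_x(y)\le e^{n\hat\ell(y)-cn},\qquad |y|\le\rho_1.
\end{equation}
Indeed, $\hat\ell\ge0$, while $\Lambda(t)\ge c|t|$ for $|t|\ge\rho_0$ by convexity. Inputs on the boundary of the simplex have $p_x(y)=0$ at these outputs.

The remaining outputs are negligible. For $|\theta|\le\rho_2$, the Chernoff bound gives
\begin{equation}\label{eq:tail}
\E_\theta\big[n(1+|Y|)\one_{\{|Y|>\rho_1\}}\big]\le e^{-cn}.
\end{equation}
Moreover, $\log p_\nu(y)\le\kappa n(1+|y|)$ whenever $\nu$ has mass at most $n^\kappa$. The same bound holds for $-\log p_\nu(y)$ whenever $\nu$ gives mass at least $c$ to the chart.

For a signed measure $\nu$ on the chart, define the normalized output
\begin{equation}
F_\nu(y)=e^{-n\hat\ell(y)}p_\nu(y)=\int e^{n(\ell(\theta,y)-\hat\ell(y))}\nu(\rmd\theta).
\end{equation}
This function is holomorphic. Since $\ell$ is affine in $y$ and $\hat\ell$ is real on real points,
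\begin{equation}\label{eq:growth}
|F_\nu(y)|\le F_{|\nu|}(\operatorname{Re}y)\,e^{\kappa n|\operatorname{Im}y|^2}.
\end{equation}

\subsection{Bounds on the Probabilities at the Noise Scale}

\begin{lemma}\label{lem:noise}
Let $\mu$ be the restriction of $\mu^\star$ to the chart. Every set of diameter $n^{-1/2}$ has $\mu$-mass at most $\kappa$. After decreasing $\rho_1$ and $\rho_2$, we have $c\le F_\mu(y)\le\kappa$ for real $|y|\le\rho_1$.
\end{lemma}

\begin{IEEEproof}
The first claim is proved as the bound on the probabilities of sets in~\cite{Favano}. If such a set $\cB$ has positive mass, it contains a point $\theta$ with $G_{\mu^\star}(\theta)=0$. By Jensen's inequality,
\[
0\ge\log\mu(\cB)-n\sup_{\vartheta\in\cB}D(W_{t(\theta)}\|W_{t(\vartheta)})\ge\log\mu(\cB)-\kappa .
\]
Summing over a grid and using~\eqref{eq:quad} gives $F_\mu\le\kappa$.

Now let $|\theta|\le\rho_2$. From $G_{\mu^\star}(\theta)\ge0$, the bound $n\E_\theta|Y-\bar y(\theta)|^2\le\kappa$, and \eqref{eq:quad}--\eqref{eq:tail}, we get
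\[
\E_\theta\big[\one_{\{|Y|\le\rho_1\}}\log(F_\mu(Y)+e^{-cn})\big]\ge-\kappa .
\]
The logarithm is bounded above. Hence, by the inequalities of Markov and Chebyshev, some $y$ with $|y-\bar y(\theta)|\le\kappa n^{-1/2}$ satisfies $F_\mu(y)\ge c$. By the first claim and~\eqref{eq:quad}, points farther than $Rn^{-1/2}$ from $\theta$ contribute at most $c/2$ to $F_\mu(y)$ when $R$ is a large constant. Thus, $\mu$ has mass at least $c/2$ within distance $Rn^{-1/2}$ of $\theta$. By~\eqref{eq:quad} again, $F_\mu(y)$ is bounded below whenever $|\hat\theta(y)|\le\rho_2$.
\end{IEEEproof}

\subsection{An Exponentially Accurate Reference Input}

In general, Jeffreys' measure satisfies $G_{J_n}=0$ only up to an error $O(1/n)$. This would limit the method to logarithmic improvements over $e^{C(n)}$. The next result removes the error to exponential order.

\begin{prop}\label{prop:ref}
There are real-analytic functions $a_0,a_1,\ldots$ on the chart, with $n^{d/2}a_0(\theta)\rmd\theta=J_n(\rmd\theta)$, that have the following property. For every sufficiently small $c_0>0$, the measure
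\begin{equation}
\mu_r(\rmd\theta)=n^{d/2}a(\theta)\rmd\theta,\qquad a=\sum_{j\le c_0n}n^{-j}a_j,
\end{equation}
satisfies $a=a_0+O(1/n)$ in the $C^1$ norm and
\begin{equation}\label{eq:ref}
|G_{\mu_r}(\theta)|\le e^{-cn},\qquad|\theta|\le\rho_2.
\end{equation}
If the model is closed, the measures on a finite atlas are the restrictions of one measure $\mu_r$ on $\cX$, and $|G_{\mu_r}|\le e^{-cn}$ on all of $\cX$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:ref}.
\end{IEEEproof}

By~\eqref{eq:quad}, we also have $c\le F_{\mu_r}(y)\le\kappa$ for real $|y|\le\rho_1$.

\section{On the Approximation Theory of Exponential-Family Mixtures}\label{sec:approx}

In this section, $\|\cdot\|_\theta$ is the $L^2$ norm under the input $\theta$. We write $\bar Z_i=Z_i-\bar y(\theta)$ and $\Lambda_\theta(\zeta)=\log\E_\theta e^{\zeta\cdot\bar Z_1}$.

\subsection{A Markov-Type Inequality}

\begin{lemma}\label{lem:markov}
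Let $\theta$ be in the chart and let $S=\bar Z_1+\cdots+\bar Z_n$. For every complex polynomial $g$ on $\R^k$ of degree at most $m\le cn$ and every coordinate $j$,
\begin{equation}
\|\partial_jg(S)\|_\theta\le\kappa\sqrt{m/n}\,\|g(S)\|_\theta .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\E'$ denote integration over $Z_n$ alone. The variable $V=g(S)$ is symmetric in the samples, and its orthogonal Hoeffding decomposition~\cite{ES} contains only terms that depend on at most $m$ of them. Therefore,
\begin{equation}\label{eq:es}
\|V-\E'V\|_\theta^2\le\frac mn\|V\|_\theta^2,\qquad\|\E'V\|_\theta^2\ge\Big(1-\frac mn\Big)\|V\|_\theta^2 .
\end{equation}
Let $T_j$ be the operator on polynomials obtained by substituting the gradient $\partial$ into the power series of $\partial_j\Lambda_\theta$. Comparing Taylor coefficients in
\[
\E[\bar Z_{n,j}e^{\zeta\cdot\bar Z_n}]=\partial_j\Lambda_\theta(\zeta)\,\E e^{\zeta\cdot\bar Z_n}
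\]
gives $\E'[(T_jg)(S)]=\E'[\bar Z_{n,j}(V-\E'V)]$. We apply the second inequality in~\eqref{eq:es} to $T_jg$, then the Cauchy--Schwarz inequality, and then the first inequality in~\eqref{eq:es} to $g$. This yields
\[
\|(T_jg)(S)\|_\theta\le\kappa\sqrt{m/n}\,\|g(S)\|_\theta .
\]
The map $\nabla\Lambda_\theta$ fixes the origin and has a holomorphic local inverse, uniformly in $\theta$. Hence $\partial_j=\sum_{|\alpha|\ge1}b_{j,\alpha}T^\alpha$ with $|b_{j,\alpha}|\le\kappa^{|\alpha|}$. The sum is finite on polynomials, because each $T_j$ lowers the degree. Summing the resulting geometric series proves the claim when $m/n$ is small.
\end{IEEEproof}

\subsection{Complex Shifts of a Mixture}

Bernstein's inequality for sub-exponential variables gives
\begin{equation}\label{eq:mom}
\big(\E_\theta|Y-\bar y(\theta)|_\infty^{2m}\big)^{1/(2m)}\le\kappa_1\sqrt{m/n},\qquad 1\le m\le n,
\end{equation}
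uniformly on the chart. Let $\tau=2e\kappa_1\sqrt{m/n}$, and define the event
\[
\Gamma=\Gamma_{\theta,m}=\{|Y-\bar y(\theta)|_\infty\le\tau\}.
\]
Its complement has probability at most $e^{-2m}$.

\begin{lemma}\label{lem:shift}
Let $|\theta|\le\rho_2$ and $1\le m\le cn$. Suppose that $F_{|\nu|}(y)\le H$ for real $|y|\le\rho_1$. For every $s\in\bbC^k$ with $|s|\le c\sqrt{nm}$,
\begin{equation}
\big\|\one_\Gamma\big(F_\nu(Y+s/n)-F_\nu(Y)\big)\big\|_\theta\le\big(e^{\kappa|s|\sqrt{m/n}}-1\big)\|\one_\Gamma F_\nu(Y)\|_\theta+\kappa He^{-cm}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Expand $F_\nu$ in products of Chebyshev polynomials on the cube that defines $\Gamma$. On the product of the Bernstein ellipses with parameter $e^\sigma$, where $\sigma\le1$, the bound~\eqref{eq:growth} gives $|F_\nu|\le He^{\kappa\sigma^2m}$. The coefficient with multi-index $\alpha$ is therefore at most $2^kHe^{\kappa\sigma^2m-\sigma|\alpha|}$.

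Fix a small $\sigma$, and let $g$ be the part of the expansion of total degree at most $m$. On the product of the ellipses with parameter $e^{\sigma/2}$,
\begin{equation}\label{eq:cheb}
|F_\nu-g|\le\kappa He^{-\sigma m/8}.
\end{equation}
This set contains all complex points within distance $c\tau$ of the cube. In particular, it contains $Y+s/n$ on $\Gamma$.

Since $|g|\le\kappa H$ on the cube, the growth bound for polynomials along rays gives $|g(y)|\le\kappa H(2|y-\bar y(\theta)|_\infty/\tau)^m$ outside it. By~\eqref{eq:mom}, $\|\one_{\Gamma^c}g(Y)\|_\theta\le\kappa He^{-m}$. Thus,
\[
\|g(Y)\|_\theta\le\|\one_\Gamma F_\nu(Y)\|_\theta+\kappa He^{-\sigma m/8}.
\]
Taylor's formula and Lemma~\ref{lem:markov} give
\[
\|g(Y+s/n)-g(Y)\|_\theta\le\big(e^{\kappa|s|\sqrt{m/n}}-1\big)\|g(Y)\|_\theta .
\]
The exponential is at most $e^{\sigma m/16}$ when $|s|\le c\sqrt{nm}$. Combining the last two displays with~\eqref{eq:cheb} proves the claim.
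\end{IEEEproof}

\subsection{From Outputs to Inputs}

Let $P_X$ be any input distribution, and let $\nu$ be the restriction of $e^{C(n)}P_X-\mu_r$ to the chart. For $0<\rho\le\rho_2$, define the local output error
\begin{equation}\label{eq:E}
\cE_\rho(P_X)=\int_{|\theta|\le\rho}\E_\theta\big[\one_{\{|Y|\le\rho_1\}}|F_\nu(Y)|\big]\,\mu_r(\rmd\theta).
\end{equation}
By Fubini's theorem, the bound $F_{\mu_r}\le\kappa$, and~\eqref{eq:far},
\begin{align}
\cE_\rho(P_X)&\le\kappa\|e^{C(n)}p_{P_X}-p_{\mu_r}\|_1+e^{-cn},\label{eq:tv1}\\
\cE_\rho(P_X)&\le\cE_\rho(P_{X^\star})+n^\kappa\|p_{P_X}-p_{P_{X^\star}}\|_1+e^{-cn}.\label{eq:tv2}
\end{align}
For a closed model,~\eqref{eq:tv1} also holds with the global measure $\mu_r$ on the right.

\begin{prop}\label{prop:res}
Fix $\rho$. There are constants $A_0,c_1>0$ such that, for every $\eta>0$, there is an $R$ with the following property for all large $n$. If
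\[
A_0\log n\le N\le c_1n\qquad\text{and}\qquad\cE_\rho(P_X)\le e^{-N},
\]
then every ball $\cB\subseteq\{|\theta|\le\rho/2\}$ of radius at least $R/\sqrt{nN}$ satisfies
\begin{equation}\label{eq:local}
\left|\frac{e^{C(n)}P_X(\cB)}{J_n(\cB)}-1\right|\le\eta .
\end{equation}
\end{prop}

\begin{IEEEproof}
Fix $\theta_0$ with $|\theta_0|\le2\rho/3$. We first show that a localized Fourier transform of $\nu$ is small.

The points within distance $n^{-1/2}$ of $\theta_0$ have $\mu_r$-mass at least $c$. At one of them, say $\theta$, the expectation in~\eqref{eq:E} is therefore at most $\kappa e^{-N}$. Take $m=\lceil N\rceil$. Since $F_{|\nu|}\le n^\kappa$, we have $\|\one_\Gamma F_\nu\|_\theta\le n^\kappa e^{-N/2}$.

Let $e_y(\vartheta)=e^{n(\ell(\vartheta,y)-\hat\ell(y))}$, and identify $\xi\in\R^d$ with $(\xi,0)\in\R^k$. Because $\xi\cdot t(\vartheta)=\xi\cdot\vartheta$,
\[
\hat\nu_y(\xi):=\int e^{i\xi\cdot\vartheta}e_y(\vartheta)\,\nu(\rmd\vartheta)=e^{n\hat\ell(y+i\xi/n)-n\hat\ell(y)}F_\nu(y+i\xi/n).
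\]
The prefactor has modulus at most $e^{\kappa|\xi|^2/n}$. Let $\xi_0=c_2\sqrt{nN}$. For $|\xi|\le\xi_0$, Lemma~\ref{lem:shift} gives
\[
\|\one_\Gamma\hat\nu_Y(\xi)\|_\theta\le n^\kappa e^{\kappa c_2N}\big(e^{-N/2}+e^{-cN}\big)\le e^{-c_3N},
\]
provided that $c_2$ is small and $A_0$ is large. We average over $\xi$. By Chebyshev's inequality, there is then a $y$ with $|y-\bar y(\theta)|\le\kappa n^{-1/2}$ and
\begin{equation}\label{eq:gap}
\xi_0^{-d}\int_{|\xi|\le\xi_0}|\hat\nu_y(\xi)|\,\rmd\xi\le\kappa e^{-c_3N}.
\end{equation}
By~\eqref{eq:quad}, $e_y(\theta_0)\ge c$. The function $e_y$ is $\kappa\sqrt n$-Lipschitz on the chart.

Next, fix $\delta>0$. There are functions $\varphi_\pm$ on $\R^d$ with compactly supported Fourier transforms such that
\[
\varphi_-\le\one_{(0,1)^d},\qquad\varphi_+\ge\one_{[0,1]^d},\qquad\Big|\int\varphi_\pm-1\Big|\le\delta,\qquad\varphi_\pm(v)=O\big((1+|v|)^{-d-2}\big).
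\]
To construct them, take continuous, compactly supported one-sided approximations of the indicator, and convolve them with a narrow band-limited Schwartz probability density. Then add or subtract a small multiple of the convolution of $(1+|v|)^{-d-2}$ with a fixed density of this kind.

Let the transforms be supported in $\{|\xi|\le R_0\}$, and set $r=R_0/\xi_0$. By Fourier inversion and~\eqref{eq:gap}, the integral of $\varphi_\pm((\vartheta-\theta_0)/r)\,e_y(\vartheta)$ against $\nu$ is $O(e^{-c_3N})$. Its integral against $\mu_r$ is
\[
n^{d/2}r^d\Big(e_y(\theta_0)a_0(\theta_0)\int\varphi_\pm+O(r\sqrt n)\Big).
\]
Here $r\sqrt n=\Theta(N^{-1/2})$ tends to zero, and $n^{d/2}r^d=\Theta(N^{-d/2})$ dominates $e^{-c_3N}$. Since $P_X$ and $e_y$ are nonnegative, the cube $\theta_0+r[0,1)^d$ satisfies~\eqref{eq:local} with $2\delta$ in place of $\eta$.

Finally, take $\delta=\eta/4$ and tile $\R^d$ with cubes of side $r$. The cubes that meet the boundary of $\cB$ have total volume $O(1/R)$ relative to $\cB$. Choosing $R$ large proves the claim.
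\end{IEEEproof}

Taking $\eta=1/2$ and packing disjoint balls, we see that the hypotheses of Proposition~\ref{prop:res} imply
\begin{equation}\label{eq:count}
|\supp(P_X)|\ge c\,(nN)^{d/2}.
\end{equation}

\section{Properties of the Capacity-Achieving Distributions}\label{sec:main}

\subsection{Discreteness}

An analytic function of several variables can vanish on a curve, so the identity theorem does not give discreteness. We use two other results instead.
\begin{itemize}
\item Every set definable in the real field with the exponential function is a finite union of real-analytic cells~\cite{vdDM}. If it is infinite, it therefore contains a nonconstant analytic arc.
\item If analytic functions $z_1,\ldots,z_l$ of one variable, with $l\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then the field generated by the $z_j$ and the $e^{z_j}$ has transcendence degree at least $l+1$ over the constants~\cite{Ax}.
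\end{itemize}

\begin{theorem}\label{thm:finite}
Let $\cX\subseteq\Delta_k$ be compact and semialgebraic of dimension $d$. For every $n\ge1$, all CAIDs are supported on one finite set. Moreover, $K(n)=O(n^d)$.
\end{theorem}

\begin{IEEEproof}
Let $q=P_{Y^\star}$, and let $\mathcal S$ be the image of $\cX$ under the injective polynomial map $x\mapsto P_{Y|X}(\cdot|x)$. The set $\mathcal S$ is semialgebraic. By Lemma~\ref{lem:kkt}, it suffices to show that $D(\cdot\|q)$ has finitely many maximizers on $\mathcal S$.

Suppose not. Then the maximizers contain a nonconstant analytic arc $\gamma$. After shortening the arc and deleting the coordinates that vanish on it, all its coordinates $\gamma_i$ are positive. Let $\mathbb K=\R(\gamma)$, let $r$ be its transcendence degree, and let $V$ be the real Zariski closure of the arc. After a further shortening, $V$ is an $r$-dimensional manifold near $\gamma$, and its tangent spaces along $\gamma$ have a basis $v^1,\ldots,v^r$ with entries in $\mathbb K$.

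Each polynomial in a description of $\mathcal S$ either vanishes on $V$ or, after shortening, has no zero on $\gamma$. Hence $V\subseteq\mathcal S$ near $\gamma$. Since the entries of a tangent vector sum to zero, maximality gives
\begin{equation}\label{eq:crit}
\sum_iv^j_i\log(\gamma_i/q_i)=0,\qquad j=1,\ldots,r.
\end{equation}

Among the functions $\log\gamma_i$, choose a basis $z=(z_1,\ldots,z_l)$ of their rational span modulo constants. Then $l\ge1$ and $\log\gamma=Ez+\mathrm{const}$ for a rational matrix $E$. If $b$ is an integer vector with $b^{\top}E=0$, the monomial with exponent $b$ is constant on $\gamma$, and hence on $V$ near $\gamma$. It follows that every tangent vector $v$ satisfies $(v_i/\gamma_i)_i=Ew$ for some $w$. If also $v^{\top}E=0$, then
\[
\sum_iv_i^2/\gamma_i=v^{\top}Ew=0,
\]
so $v=0$. Thus,~\eqref{eq:crit} consists of $r$ independent affine equations for $z$ over $\mathbb K$. The field $\mathbb K(z)$ has transcendence degree at most $r+(l-r)=l$, and it contains every $z_j$ and $e^{z_j}$. This contradicts~\cite{Ax}.

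For the second claim, the polynomials of degree at most $n$ span a space of dimension $O(n^d)$ on $\cX$, since the Zariski closure of $\cX$ has dimension $d$. By Carath\'eodory's theorem, some input with $O(n^d)$ mass points has the same $P_Y$ and $H(Y|X)$ as a given CAID.
\end{IEEEproof}

\subsection{The Optimal Output Distribution}

The next result shows that the optimal output is very close to the reference output near a regular point, whatever the shape of $\cX$ elsewhere.

\begin{prop}\label{prop:flat}
There is a $\rho_3\in(0,\rho_2]$ such that every CAID satisfies $\cE_{\rho_3}(P_{X^\star})\le e^{-cn^{1/3}}$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:flat}.
\end{IEEEproof}

\subsection{A Universal Lower Bound on the Support Size}

\begin{theorem}\label{thm:main}
Let $\cX$ be of type (E) or (M). Every regular point of dimension $d$ has a neighborhood $\mathcal U$ with the following property. For every $\eta>0$, there are $R$ and $n_0$ such that, for $n\ge n_0$, every CAID satisfies
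\begin{equation}\label{eq:jeff}
(1-\eta)J_n(\cB)\le e^{C(n)}P_{X^\star}(\cB)\le(1+\eta)J_n(\cB)
\end{equation}
for every ball $\cB\subseteq\mathcal U$ of radius at least $Rn^{-2/3}$. In particular, if $\cX$ has such a point, then
\begin{equation}\label{eq:main}
K(n)=\Omega\big(n^{2d/3}\big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Proposition~\ref{prop:flat}, we may apply Proposition~\ref{prop:res} and~\eqref{eq:count} with $N=cn^{1/3}$.
\end{IEEEproof}

Three comments are in order.
\begin{itemize}
\item For the multinomial channel, $e^{C(n)}\sim J_n(\Delta_k)$ by~\cite{XB}. Thus, on compact subsets of the open simplex, every CAID agrees with the $\mathrm{Dirichlet}(\frac12,\ldots,\frac12)$ distribution down to the scale $n^{-2/3}$. For the four-letter DNA alphabet, the lower bound on $K(n)$ rises from order $n^{3/2}$ to order $n^2$.
\item A ball of fixed radius in~\eqref{eq:jeff} gives $e^{C(n)}\ge cn^{d/2}$. Hence every mass point near a regular point has probability $O(n^{-2d/3})$.
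\item The orders $n^{-2/3}$ and $n^{2d/3}$ cannot be improved, for any $d$. The Gaussian channel on $[-1,1]^d$ consists of $d$ parallel scalar channels with amplitude $A=\sqrt n$. Each scalar CAID has $\Theta(A^{4/3})$ mass points~\cite[Thm.~1.2]{Fan}, so their product is a CAID with $\Theta(n^{2d/3})$ mass points.
\end{itemize}

\subsection{The Exact Order for Models Without Boundary}

\begin{theorem}\label{thm:closed}
Let $\cX$ be a closed model of dimension $d$. There is an $r_0>0$ such that, for every $\eta>0$, there are $R$ and $n_0$ for which~\eqref{eq:jeff} holds for all $n\ge n_0$, all CAIDs, and all balls of radius between $R/n$ and $r_0$. In particular, $K(n)=\Omega(n^d)$. If the model is also algebraic, then
\begin{equation}
K(n)=\Theta(n^d).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\mu_r$ be the global measure of Proposition~\ref{prop:ref}. By Lemma~\ref{lem:kkt}, $\int G_{\mu^\star}\rmd(\mu^\star-\mu_r)\le0$. Therefore,
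\[
\int(p_{\mu^\star}-p_{\mu_r})\log\frac{p_{\mu^\star}}{p_{\mu_r}}=\int(G_{\mu^\star}-G_{\mu_r})\,\rmd(\mu^\star-\mu_r)\le n^\kappa e^{-cn}.
\]
Since $(u-v)\log(u/v)\ge(u-v)^2/(u+v)$, the Cauchy--Schwarz inequality gives $\|p_{\mu^\star}-p_{\mu_r}\|_1\le e^{-cn}$. By~\eqref{eq:tv1}, in each chart of a finite atlas,
\begin{equation}\label{eq:flatclosed}
\cE_{\rho_2}(P_{X^\star})\le e^{-cn}.
\end{equation}
We choose the atlas so that the sets $\{|\theta|<\rho_2/4\}$ cover $\cX$, and apply Proposition~\ref{prop:res} and~\eqref{eq:count} with $N=cn$. The upper bound is Theorem~\ref{thm:finite}.
\end{IEEEproof}

For example, fix $0<v<1$ and consider the phase model on three letters
\[
x_j=\tfrac13\big(1+v\cos(\phi-2\pi j/3)\big),\qquad j=0,1,2,\quad\phi\in[0,2\pi).
\]
It is a nonsingular one-parameter model with $C(n)\sim\frac12\log n$, like the binomial channel. Yet $K(n)=\Theta(n)$.

The proof also gives $e^{C(n)}=\mu_r(\cX)+O(e^{-cn})$, which determines the capacity of a closed model up to an exponentially small error.

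\subsection{The Support Size of Nearly Optimal Inputs}

\begin{theorem}\label{thm:eps}
Let $\cX$ be an algebraic model of dimension $d$. There is an $A\ge1$ such that, for every fixed $B>0$,
\begin{equation}
K_\varepsilon(n)=\Theta\Big(\big(n\log(1/\varepsilon)\big)^{d/2}\Big)
\end{equation}
uniformly for $e^{-Bn^{1/3}}\le\varepsilon\le n^{-A}$. If the model is closed, the range extends to $e^{-Bn}\le\varepsilon\le n^{-A}$.
\end{theorem}

\begin{IEEEproof}
Let $I(X;Y)\ge C(n)-\varepsilon$. Lemma~\ref{lem:kkt}, Pinsker's inequality, and~\eqref{eq:tv2} give
\[
\cE_\rho(P_X)\le\cE_\rho(P_{X^\star})+n^\kappa\sqrt\varepsilon+e^{-cn}.
\]
If $A$ is large, Proposition~\ref{prop:flat} shows that~\eqref{eq:count} applies with $N=\min\{\frac14\log(1/\varepsilon),cn^{1/3}\}$. For a closed model,~\eqref{eq:flatclosed} replaces $n^{1/3}$ by $n$. This proves the lower bounds.

For the upper bound, let $m=\lceil2\log(1/\varepsilon)\rceil$ and $\delta=\sqrt{m/n}$. By Theorem~\ref{thm:finite}, we may assume that $\delta\le1$. The set $\{(\sqrt{x_0},\ldots,\sqrt{x_k}):x\in\cX\}$ is bounded and semialgebraic of dimension $d$, so it is covered by $O(\delta^{-d})$ cubes of side $\delta$~\cite[Ch.~5]{YC}. Partition $\cX$ into cells accordingly.

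In each cell, choose a point $x'$ and let $\bar x_j$ be proportional to $x'_j+\delta^2$. Every $x$ in the cell satisfies $|x_j-\bar x_j|\le\kappa\delta\sqrt{\bar x_j}$, and hence
\begin{equation}\label{eq:cell}
\chi^2(x\|\bar x)\le\kappa_2m/n .
\end{equation}
With $g_x=x/\bar x-1$, the likelihood ratio of $n$ letters is
\[
\prod_{i=1}^n\big(1+g_x(Z_i)\big)=\sum_{S\subseteq\{1,\ldots,n\}}\ \prod_{i\in S}g_x(Z_i).
\]
The terms are orthogonal under $\bar x$. Those with $|S|=j$ form a polynomial of degree $j$ in $x$, with squared norm
\[
\binom nj\chi^2(x\|\bar x)^j\le(e\kappa_2m/j)^j .
\]
We may assume that $\kappa_2\ge1$. The terms with $j>e^3\kappa_2m$ then have total norm $O(e^{-m})$.

On each cell, replace a CAID by a measure that gives the same integrals to $H(Y|X=x)$ and to all polynomials of degree at most $e^3\kappa_2m$. By Carath\'eodory's theorem, $O(m^d)$ mass points per cell suffice. The new input has $O(\delta^{-d}m^d)=O((nm)^{d/2})$ mass points. Its conditional entropy is unchanged, and its output is within $O(e^{-m})$ of $P_{Y^\star}$ in total variation. There are at most $(n+1)^k$ outputs, so $H(Y)$ changes by $O(e^{-m}(m+\log n))$. This is at most $\varepsilon$ for large $n$.
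\end{IEEEproof}

\begin{corollary}
Every algebraic model of dimension $d$ satisfies $C(n)=\frac d2\log n+O(1)$ and
\begin{equation}
\frac12\le\liminf_{n\to\infty}\frac{C(n)}{\log K(n)}\le\limsup_{n\to\infty}\frac{C(n)}{\log K(n)}\le\frac34 .
\end{equation}
The ratio tends to $1/2$ if the model is closed. For every algebraic model, it tends to $3/4$ if $K(n)$ is replaced by $K_\varepsilon(n)$ with $\varepsilon=e^{-n^{1/3}}$.
\end{corollary}

\begin{IEEEproof}
The lower bound on $C(n)$ was noted after Theorem~\ref{thm:main}. For the upper bound, take $m=1$ in~\eqref{eq:cell}, and use the uniform mixture over the $O(n^{d/2})$ points $\bar x$ in the dual expression for capacity. The other claims follow from Theorems~\ref{thm:finite}--\ref{thm:eps}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

The smallest optimal support of a $d$-dimensional algebraic model has order between $n^{2d/3}$ and $n^d$. The lower bound is the one predicted by the $3/4$ law, and it holds for every curved exponential family with a compact input set and a regular point of dimension $d$. The upper bound is attained by every closed algebraic model. The law becomes an identity for all algebraic models when a loss of $e^{-n^{1/3}}$ nats is allowed, so the extra mass points of a closed model are worth less than this amount.

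It remains open whether the exact optimizer of the multinomial channel has $O(n^{2k/3})$ mass points for $k\ge2$. Theorem~\ref{thm:closed} shows that a proof must use the boundary of the simplex. We also leave open the uniqueness of the CAID for $k\ge2$.

\appendices

\section{Proof of Proposition~\ref{prop:ref}}\label{app:ref}

We solve $G_{\mu_r}=0$ as a formal power series in $h=1/n$, show that $|a_j|\le(\kappa j)^j$, and truncate the series.

\subsection{The Formal Equation}

For a function $\varphi(w)$ that is holomorphic near the origin, define its formal Gaussian average
\[
\langle\varphi\rangle=\big[e^{h\Delta_w/2}\varphi\big]_{w=0}=\sum_{j\ge0}\frac{h^j}{2^jj!}\Delta_w^j\varphi(0).
\]
Cauchy's estimate and the inequality $(2\alpha)!/\alpha!\le(2j)^j$ for $|\alpha|=j$ give
\begin{equation}\label{eq:cauchy}
\frac{|\Delta_w^j\varphi(0)|}{2^jj!}\le\Big(\frac{\kappa j}{\delta^2}\Big)^j\sup_{|w|\le c\delta}|\varphi(w)|,\qquad j\ge1.
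\end{equation}

Both integrals in $G_{\mu_r}$ can be written as such averages. By the holomorphic Morse lemma with parameters, there is a holomorphic map $\Theta(y,w)$, real on real points, with
\[
\Theta(y,0)=\hat\theta(y),\qquad\ell(\Theta(y,w),y)=\hat\ell(y)-\tfrac12w\cdot w .
\]
Let $\jmath(y,w)=(2\pi)^{d/2}\det\partial_w\Theta$, which we may take positive at real points. The Laplace expansion of $F_{\mu_r}$ is
\begin{equation}
\sfA a(y)=\big\langle\jmath(y,w)\,a(\Theta(y,w))\big\rangle .
\end{equation}

For the expectation over $Y$, write $\Lambda_\theta(\zeta)=\zeta\cdot\psi(\theta,\zeta)$, where $\psi(\theta,\zeta)=\int_0^1\nabla\Lambda_\theta(u\zeta)\rmd u$. Define
\begin{equation}
\sfB g(\theta)=\Big[e^{h\,\partial_z\cdot\partial_\zeta}\,g\big(\bar y(\theta)+z+\psi(\theta,\zeta)\big)\Big]_{z=\zeta=0}.
\end{equation}
For $g(y)=e^{\xi\cdot(y-\bar y(\theta))}$, this equals $e^{\xi\cdot\psi(\theta,h\xi)}=e^{\Lambda_\theta(h\xi)/h}$. Comparing Taylor coefficients in $\xi$ shows that
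\begin{equation}\label{eq:exact}
\sfB g(\theta)\big|_{h=1/n}=\E_\theta g(Y)\quad\text{for every polynomial }g,
\end{equation}
where the series ends at order $\deg g$ at the latest. A complex linear change of variables turns $\partial_z\cdot\partial_\zeta$ into $\Delta_{w'}/2$ on $\bbC^{2k}$. Thus, $\sfB g(\theta)=\langle g(\Xi(\theta,w'))\rangle$ for a holomorphic map $\Xi$ with $\Xi(\theta,0)=\bar y(\theta)$.

Since $\hat\theta(\bar y(\theta))=\theta$, the formal version of $G_{\mu_r}=0$ is
\begin{equation}\label{eq:formal}
\sfT(a):=\sfB\log\sfA a+h^{-1}\big(\sfB\hat\ell-\hat\ell\circ\bar y\big)=0,\qquad a=\sum_{j\ge0}h^ja_j .
\end{equation}
Let $\Sigma$ be the covariance of one sample, let $\dot t$ be the Jacobian of $t(\theta)$, and let $\mathcal I=\dot t^{\top}\Sigma\dot t$ be the Fisher information. At $y=\bar y(\theta)$,
\[
\jmath(y,0)=(2\pi)^{d/2}(\det\mathcal I)^{-1/2},\qquad\nabla^2\hat\ell=\dot t\,\mathcal I^{-1}\dot t^{\top},\qquad\operatorname{tr}(\Sigma\nabla^2\hat\ell)=d .
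\]
The constant term of~\eqref{eq:formal} therefore gives $a_0=(2\pi e)^{-d/2}\sqrt{\det\mathcal I}$. For $j\ge1$, the coefficient of $h^j$ is $a_j/a_0$ plus an expression in $a_0,\ldots,a_{j-1}$ and their derivatives. Hence~\eqref{eq:formal} has a unique formal solution. Its coefficients are holomorphic on a common neighborhood of the origin and real on real points.

\subsection{Norms}

Let $y''$ denote the last $k-d$ coordinates of $y$. The map $y\mapsto(\hat\theta(y),\,y''-\bar y(\hat\theta(y))'')$ is a holomorphic coordinate system near the origin. Let $V_s\subset\bbC^k$ be the polydisk of radius $s$ in these coordinates, and let $U_s\subset\bbC^d$ be the ordinary polydisk. We use radii $s\le2s_0$ for a small fixed $s_0$, and the chart is taken much smaller than $s_0$. For $|w|,|w'|\le c\delta$,
\[
\Theta(V_{s-\delta},w)\subseteq U_s,\qquad\Xi(U_{s-\delta},w')\subseteq V_s .
\]

Fix an integer $N\ge1$ and work modulo $h^{2N}$. For a series $g$ with coefficients on $U_s$ or $V_s$, let
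\[
\|g\|_{s,\epsilon}=\sum_{j<2N}\epsilon^j\sup|g_j| .
\]
This is a Banach algebra norm. Set $\delta=\sqrt{T\epsilon N}$, where $T$ is a large constant, and assume that $s-4\delta\ge s_0$. By~\eqref{eq:cauchy}, the terms of positive order in a Gaussian average have total operator norm at most
\[
\sum_{1\le j<2N}(\kappa\epsilon j/\delta^2)^j\le\kappa/T .
\]
Suppose that a series $\tilde a$ satisfies
\begin{equation}\label{eq:hyp}
\|\tilde a/a_0-1\|_{s,\epsilon}\le1/10 .
\end{equation}
On $V_{s-\delta}$, the quotient of $\sfA\tilde a$ by $\jmath(y,0)a_0(\hat\theta(y))$ is then within $1/2$ of $1$ in norm. Hence $\log\sfA\tilde a$ and $1/\sfA\tilde a$ have norm at most $\kappa$. The second term of~\eqref{eq:formal} also has norm at most $\kappa$, by~\eqref{eq:cauchy} with a fixed radius. Consequently,
\begin{equation}\label{eq:resid}
\|\sfT(\tilde a)\|_{s-2\delta,\epsilon}\le\kappa .
\end{equation}

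\subsection{Inversion of the Linearized Equation}

Assume~\eqref{eq:hyp}. The derivative of $v\mapsto\sfT(\tilde a(1+v))$ at $v=0$ is
\[
\sfL v=\sfB\Big[\frac{\sfA(\tilde av)}{\sfA\tilde a}\Big]=\big\langle b(\theta,u)\,v(\Phi(\theta,u))\big\rangle ,
\]
where
\[
u=(w,w'),\qquad\Phi(\theta,u)=\Theta(\Xi(\theta,w'),w),\qquad b=\frac{\jmath(\Xi,w)\,\tilde a(\Phi)}{(\sfA\tilde a)(\Xi)} .
\]
We have $\Phi(\theta,0)=\theta$. The series $b$ has norm at most $\kappa$ on $U_{s-2\delta}\times\{|u|\le c\delta\}$, and so does $1/b(\theta,0)$. Since $\sfL$ is the identity modulo $h$, it is invertible on series. We claim that
\begin{equation}\label{eq:inv}
\|\sfL^{-1}g\|_{s-4\delta,\epsilon}\le\kappa\|g\|_{s-2\delta,\epsilon}.
\end{equation}

The coefficient of $h^j$ in $\sfL$ contains $2j$ derivatives, which is too many for a direct Neumann series. We first compose $\sfL$ with an operator that halves this number. Let $\Phi^{-1}(\cdot,u)$ be the inverse of $\Phi(\cdot,u)$, and define
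\[
\tilde{\sfL}g(\theta)=\big[e^{-h\Delta_{\tilde u}/2}g(\Phi^{-1}(\theta,\tilde u))\big]_{\tilde u=0}.
\]
Substitute $u=u_++u_-/2$ and $\tilde u=u_+-u_-/2$. Then $\Delta_u-\Delta_{\tilde u}=2\,\partial_{u_+}\!\cdot\partial_{u_-}$, and
\[
\sfL\tilde{\sfL}g(\theta)=\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}\,\partial_{u_+}^\alpha\partial_{u_-}^\alpha\Big[b(\theta,u)\,g\big(\Phi^{-1}(\Phi(\theta,u),\tilde u)\big)\Big]_{u_\pm=0}.
\]
Grouping the terms with $|\alpha|=j$, we write
\[
\sfL\tilde{\sfL}=b(\theta,0)\Big(\mathrm{Id}+\sum_{j\ge1}h^jR_j\Big).
\]

The argument of $g$ equals $\theta$ when $u_-=0$, so it is $\theta+O(|u_-|)$ uniformly in $u_+$. We apply Cauchy's estimate with $|u_+|\le c\delta$ and $|u_-|\le c\delta'$. For $0<\delta'\le\delta$ and $s'\le s-2\delta$, this gives
\[
\|R_jg\|_{s'-\delta',\epsilon}\le\Big(\frac{\kappa j}{\delta\delta'}\Big)^j\|g\|_{s',\epsilon}.
\]
In a product $R_{j_1}\cdots R_{j_l}$ with $j_1+\cdots+j_l=j$, use $\delta'=\delta j_i/j$ for the $i$-th factor. The product then loses $\delta$ in the radius and has norm at most $(\kappa j/\delta^2)^j$. There are $2^{j-1}$ such products. Thus, the Neumann series for the inverse of $\mathrm{Id}+\sum h^jR_j$ has norm at most
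\[
1+\sum_{1\le j<2N}(2\kappa\epsilon j/\delta^2)^j\le2,
\]
provided that $T$ is large. By~\eqref{eq:cauchy}, $\tilde{\sfL}$ is bounded with a further loss of $\delta$. Since $\sfL^{-1}=\tilde{\sfL}(\sfL\tilde{\sfL})^{-1}$, this proves~\eqref{eq:inv}.

\subsection{Growth of the Coefficients}

Let $a^{[N]}=\sum_{j<N}h^ja_j$. Modulo $h^{2N}$, we have $a^{[2N]}=a^{[N]}(1+v)$, where $v$ is divisible by $h^N$. Terms quadratic in $v$ vanish, so $\sfL v=-\sfT(a^{[N]})$. If $a^{[N]}$ satisfies~\eqref{eq:hyp}, then~\eqref{eq:resid} and~\eqref{eq:inv} give
\[
\big\|(a^{[2N]}-a^{[N]})/a_0\big\|_{s-4\delta,\epsilon}\le\kappa_3,
\]
where $\kappa_3$ does not depend on $N$, $s$, or $\epsilon$. This series is divisible by $h^N$. Replacing $\epsilon$ by $\epsilon e^{-1/\sqrt N}$ therefore improves the bound to $\kappa_3e^{-\sqrt N}$.

Let $N$ run through the powers of two, and fix $N_0$ such that $\sum_{N\ge N_0}\kappa_3e^{-\sqrt N}\le1/20$. Given a power of two $M>N_0$, start from $N=N_0$, $s=2s_0$, and $\epsilon=\epsilon_0/M$. We choose $\epsilon_0$, independently of $M$, so small that
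\[
\|a^{[N_0]}/a_0-1\|_{2s_0,\epsilon_0}\le\frac1{20},\qquad\sum_{N<M}4\sqrt{T\epsilon_0N/M}\le s_0 .
\]
By induction,~\eqref{eq:hyp} holds at every doubling up to $N=M$. At the end, $s\ge s_0$, and $\epsilon\ge c/M$ because $\sum N^{-1/2}$ converges over the powers of two. Hence $|a_j|\le(\kappa M)^j$ on $U_{s_0}$ for $1\le j<M$. Choosing $j<M\le2j$, and increasing $\kappa$ to cover $j<N_0$, we obtain
\begin{equation}\label{eq:gevrey}
\sup_{U_{s_0}}|a_j|\le(\kappa j)^j,\qquad j\ge1.
\end{equation}

\subsection{Truncation}

Let $M=\lfloor c_0n\rfloor$, and truncate $a$, $\sfA$, and $\sfB$ after order $h^M$. Regard $h$ as a complex variable with $|h|\le e/n$. If $c_0$ is small, then $\sum_{1\le j\le M}(\kappa j|h|)^j=O(|h|)$. By~\eqref{eq:gevrey}, $a=a_0+O(|h|)$ on $U_{s_0}$, which gives the claim about the $C^1$ norm. By~\eqref{eq:cauchy}, the truncated expression~\eqref{eq:formal} is bounded and holomorphic in $h$ on $U_{s_0/4}$. It vanishes to order $M$ at $h=0$. By the Schwarz lemma, it is $O(e^{-M})$ at $h=1/n$.

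It remains to compare the truncated operators with the integrals. Let $g$ be bounded and holomorphic on a fixed ball about $\bar y(\theta)$, and extend it by zero to the rest of $\R^k$. Let $g_M$ be its Taylor polynomial of degree $2M+1$. Then
\[
|g(y)-g_M(y)|\le\kappa^M|y-\bar y(\theta)|^{2M+2},\qquad y\in\R^k .
\]
By~\eqref{eq:mom}, $|\E_\theta(g-g_M)(Y)|\le(\kappa M/n)^M$. We compute $\E_\theta g_M(Y)$ from~\eqref{eq:exact}. Its terms of order at most $M$ are those of $\sfB g$. The other terms sum to at most $(\kappa M/n)^M$ by~\eqref{eq:cauchy}, because $g_M$ is uniformly bounded on a smaller ball. Thus, the truncated $\sfB g(\theta)$ equals $\E_\theta g(Y)+O(e^{-M})$.

The same argument applies to a Gaussian vector with covariance $1/n$ times the identity. Together with the substitution $\theta=\Theta(y,w)$ and~\eqref{eq:quad}, it shows that the truncated $\sfA a(y)$ equals $F_{\mu_r}(y)+O(e^{-cn})$ for real $|y|\le\rho_1$. Finally, by~\eqref{eq:tail},
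\[
G_{\mu_r}(\theta)=\E_\theta\Big[\one_{\{|Y|\le\rho_1\}}\big(\log F_{\mu_r}(Y)+n\hat\ell(Y)\big)\Big]-n\hat\ell(\bar y(\theta))+O(e^{-cn}).
\]
This proves~\eqref{eq:ref}.

For each fixed $l$, the measures $a_j(\theta)\rmd\theta$ with $j\le l$ are determined recursively by the local condition that $\nu=n^{d/2}\sum_{j\le l}n^{-j}a_j\rmd\theta$ satisfy $G_\nu=O(n^{-l-1})$. This condition does not refer to coordinates, so the measures agree on overlapping charts. If the model is closed, cover it with finitely many of the sets $\{|\theta|<\rho_2/4\}$, and use the same $c_0$ in all of them. This defines $\mu_r$ on $\cX$. By~\eqref{eq:far} and~\eqref{eq:tail}, the mass outside a chart changes~\eqref{eq:ref} by $O(e^{-cn})$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:flat}}\label{app:flat}

Let $\mu$ be the restriction of $\mu^\star$ to the chart, and let $\nu=\mu-\mu_r$. For a small constant $\beta\in(0,1)$, chosen below, set
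\[
m=\lceil n^{1/3}\rceil,\qquad\lambda=\beta m,\qquad w(\theta)=e^{-\lambda|\theta|^2/2}.
\]
The exponent $1/3$ is dictated by the requirement
\begin{equation}\label{eq:scale}
\lambda\sqrt{m/n}\le2\beta .
\end{equation}
Until $\beta$ is fixed, the constants $c$ and $\kappa$ do not depend on it.

\subsection{A Weighted Form of the KKT Conditions}

Let $u(y)=\one_{\{|y|\le\rho_1\}}\log(F_\mu(y)/F_{\mu_r}(y))$. This function is bounded by Lemma~\ref{lem:noise}. For $|\theta|\le\rho_2$, the bounds \eqref{eq:far}, \eqref{eq:tail}, and~\eqref{eq:ref} give
\[
\E_\theta u(Y)=G_{\mu^\star}(\theta)+O(e^{-cn}).
\]
By Lemma~\ref{lem:kkt}, the integral of $wG_{\mu^\star}$ against $\nu$ over any set is nonpositive. Moreover, $w\le e^{-c\lambda}$ for $|\theta|>\rho_2$. Hence, using Fubini's theorem for the equality,
\begin{equation}\label{eq:vi}
\int\E_\theta\Big[u\,\frac{F_{w\nu}}{F_{\mu_r}}\Big]\mu_r(\rmd\theta)=\int w(\theta)\,\E_\theta[u]\,\nu(\rmd\theta)\le n^\kappa e^{-c\lambda}.
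\end{equation}

Since $\lambda\le\sqrt n$, Lemma~\ref{lem:noise} and~\eqref{eq:quad} imply
\begin{equation}\label{eq:post}
\int e^{\lambda|\vartheta-\hat\theta(y)|}\,e^{n(\ell(\vartheta,y)-\hat\ell(y))}\,|\nu|(\rmd\vartheta)\le\kappa,\qquad|y|\le\rho_1 .
\end{equation}
In particular, $|F_{w\nu}(y)|\le\kappa w(\hat\theta(y))$. On $\Gamma=\Gamma_{\theta,m}$, we have $w(\hat\theta(Y))\le\kappa w(\theta)$ whenever $|Y|\le\rho_1$, by~\eqref{eq:quad} and~\eqref{eq:scale}. Thus, the event $\Gamma^c$ and the region $|\theta|>\rho_2$ contribute at most $n^\kappa e^{-c\lambda}$ in absolute value to the left side of~\eqref{eq:vi}. We obtain
\begin{equation}\label{eq:vi2}
\int_{|\theta|\le\rho_2}\E_\theta\Big[\one_\Gamma\,u\,\frac{F_{w\nu}}{F_{\mu_r}}\Big]\mu_r(\rmd\theta)\le n^\kappa e^{-c\lambda}.
\end{equation}

\subsection{The Weight as an Average of Complex Shifts}

Fix $|\theta|\le\rho_2$, so that $|Y|\le\rho_1$ on $\Gamma$. Let $\xi$ be a standard Gaussian vector in $\R^d$, and let $s=-\lambda\theta+i\sqrt\lambda\,\xi$, identified with $(s,0)\in\bbC^k$. Then $w(\vartheta)=w(\theta)\E_\xi e^{s\cdot(\vartheta-\theta)}$. Therefore,
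\begin{equation}\label{eq:avg}
\frac{F_{w\nu}(y)}{w(\theta)}=\E_\xi\Big[e^{-s\cdot\theta-n\hat\ell(y)}\,p_\nu(y+s/n)\Big].
\end{equation}
On $\Gamma$, the expression in brackets is bounded by $\kappa$ for every $\xi$, by~\eqref{eq:scale} and~\eqref{eq:post}. The event $|\xi|>\sqrt\lambda$ therefore contributes $O(e^{-c\lambda})$.

Otherwise $|s|\le2\lambda$, and the expression in brackets equals $e^{\phi}F_\nu(y+s/n)$, where
\[
\phi=n\hat\ell(y+s/n)-n\hat\ell(y)-s\cdot\theta=s\cdot(\hat\theta(y)-\theta)+O(|s|^2/n).
\]
By~\eqref{eq:quad} and~\eqref{eq:scale}, $|\phi|\le\kappa\beta$ on $\Gamma$. We apply Lemma~\ref{lem:shift} with $H=\kappa$, and then Minkowski's inequality in~\eqref{eq:avg}. This gives
\begin{equation}\label{eq:comm}
\Big\|\one_\Gamma\Big(\frac{F_{w\nu}}{w(\theta)}-F_\nu\Big)\Big\|_\theta\le\kappa\beta\|\one_\Gamma F_\nu\|_\theta+\kappa e^{-c\lambda}.
\end{equation}

\subsection{Conclusion of the Proof}

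Both $F_\mu$ and $F_{\mu_r}$ lie between two positive constants for $|y|\le\rho_1$. By the mean value theorem, $u/F_{\mu_r}$ is the product of $F_\nu$ and a function with values in $[c,\kappa]$. Hence~\eqref{eq:comm} and the Cauchy--Schwarz inequality yield
\[
\E_\theta\Big[\one_\Gamma\,u\,\frac{F_{w\nu}}{F_{\mu_r}}\Big]\ge w(\theta)\Big((c-\kappa\beta)\|\one_\Gamma F_\nu\|_\theta^2-\kappa e^{-c\lambda}\Big).
\]
Fix $\beta$ so that $\kappa\beta\le c/2$. By~\eqref{eq:vi2}, there is a $c_4>0$ such that
\[
\int_{|\theta|\le\rho_2}w(\theta)\,\|\one_\Gamma F_\nu\|_\theta^2\,\mu_r(\rmd\theta)\le n^\kappa e^{-c_4\lambda}.
\]
Let $\rho_3=\min\{\rho_2,\sqrt{c_4}\}$, so that $w\ge e^{-c_4\lambda/2}$ for $|\theta|\le\rho_3$. The Cauchy--Schwarz inequality and the bound on the probability of $\Gamma^c$ now give
\[
\cE_{\rho_3}(P_{X^\star})\le n^\kappa\big(e^{-c_4\lambda/4}+e^{-2m}\big)\le e^{-cn^{1/3}},
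\]
which is the claim. \hfill\IEEEQED

\end{document}
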